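\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\z}{\mathbf z}
\newcommand{\Z}{\mathbf Z}
\newcommand{\s}{\mathbf s}
\newcommand{\nn}{\mathbf n}
\newcommand{\hz}{\widehat{\mathbf z}}
\newcommand{\En}{\mathcal E_n}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\icl}{\mathrm{icl}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\avg}{avg}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
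\title{The exact condition for recovery by maximum and integrated conditional
likelihood in Stochastic Block Models with many communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum and integrated conditional likelihood estimators in the
Stochastic Block Model with $n$ nodes and $k\le n^{1/2-\epsilon}$ communities of
comparable sizes. The connection matrix is unknown and may change arbitrarily
with $n$, provided each block contains $n^{\epsilon}$ edges and non-edges on
average, up to a constant. We prove that both estimators are strongly consistent
if and only if some estimator that knows the parameters is, and that this happens
exactly when a single node can be classified with error $o(1/n)$ given the other
labels. For fixed $k$ this answers two questions of Cerqueira and Leonardi: both
estimators succeed at the Chernoff--Hellinger threshold itself. For polynomially
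many communities it determines the threshold for exact recovery. Counterexamples
show that the exponent $1/2$ cannot be increased and that the condition on the
blocks cannot be removed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In the Stochastic Block Model (SBM) of Holland, Laskey and Leinhardt \cite{HLL},
each of $n$ nodes has a hidden label in $[k]$, and two nodes are joined with a
probability $P_{ab}$ determined by their labels. An estimator is strongly
consistent, or achieves exact recovery, if it returns the hidden partition with
probability tending to one.

For fixed $k$ the limits of exact recovery are well understood. The symmetric
model with two communities was solved in \cite{ABH,MNS}, and Mossel, Neeman and
Sly \cite{MNS} gave a necessary and sufficient condition for arbitrary sequences
of its two parameters. For $P=S\log n/n$, Abbe and Sandon \cite{AS1,AS2} located
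the threshold at $C(\pi,S)=1$, where $C(\pi,S)$ is a Chernoff--Hellinger
divergence, and attained it without knowing the parameters. Zhou and Li
\cite{ZL} found the exact order of the error in testing one node. Recently, Zhou
\cite{Zhou} matched this error up to a constant by a spectral procedure, for
fixed $k$ and a well-conditioned $P$ with comparable entries. Liu, Wang and Yue
\cite{LWY} matched its exponent by variational EM, also for fixed $k$.

Less is known about the classical likelihood estimators. Their consistency was
studied by Bickel and Chen \cite{BC} and by van der Pas and van der Vaart
\cite{VV}. The closest work to ours is by Cerqueira and Leonardi \cite{CL}. They
take $k$ and a positive matrix $S$ fixed, and maximize over partitions whose
classes have linear size. In the logarithmic regime they state strong consistency
of the maximum likelihood (ML) estimator for $C(\pi,S)>1$, and of the integrated
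conditional likelihood (ICL) estimator for $C(\pi,S)\ge1+k^2$. They ask whether
ML succeeds at $C(\pi,S)=1$ and whether the condition for ICL can be relaxed.
Arts \cite{Arts} treats a degree-corrected version.

When $k$ grows, Choi, Wolfe and Airoldi \cite{CWA} proved weak consistency of ML,
and Chen and Xu \cite{CX} found the threshold of the planted partition model up
to constants. The minimax theory for assortative models \cite{ZZ,GMZZ} gives the
leading constant when $k=n^{o(1)}$. Sharp thresholds for communities of sublinear
size are among the open problems of \cite{Abbe}. We know of no earlier sharp
result for a general matrix and polynomially large $k$.

We prove that one condition governs all these cases. Let $\En$ be $n$ times the
error of the best test for the label of one node, when $P$ and the other labels
are known. For $k\le n^{1/2-\epsilon}$, exact recovery requires $\En\to0$. If no
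block is almost empty or almost complete, this condition makes ML and ICL strongly
consistent. We assume nothing about rank, assortativity, density or the ratios
between entries of $P$, and we do not constrain the maximization. Without any
condition on $P$, it suffices that $\En\le n^{-\epsilon}$. We also prove that for
$k\gg\sqrt{n\log n}$ no estimator that ignores $P$ has this optimality property.

The reduction of exact recovery to the test of one node is the local-to-global
principle of \cite{MNS,AS1,Abbe}. The main difficulty here is that a labeling
with $m$ errors has entropy of order $m\log n$, which is also the order of the
available signal, so constants matter for every $m$ up to $n$. To obtain them we
adapt the straight-line bound of Shannon, Gallager and Berlekamp \cite{SGB}, and
the Ramsey-theoretic proof of their zero-rate bound due to Koml\'os and Blinovsky
(see \cite{BD}).

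Section~\ref{defs} defines the model and the estimators, and
Section~\ref{results} states the results. They are proved in
Section~\ref{proofs} and discussed in Section~\ref{discussion}. The appendices
contain the auxiliary results.

\section{Community detection in Stochastic Block Models}\label{defs}

The labels $\Z=(Z_1,\dots,Z_n)$ are independent with law $\pi$ on $[k]$. Given
$\Z=\z$, the entries $A_{ij}=A_{ji}$, $i<j$, are independent with laws
$\Ber(P_{z_iz_j})$, where $P\in[0,1]^{k\times k}$ is symmetric. All of $k,\pi,P$
may depend on $n$. We put $N=n/k$ and assume, for a fixed $\epsilon\in(0,1/2)$,
\begin{equation}\label{A}\tag{A}
2\le k\le n^{1/2-\epsilon},\qquad
\epsilon/k\le\pi_a\le 1/(\epsilon k)\quad\text{for all }a .
\end{equation}
In particular $k/N\le n^{-2\epsilon}$ and $N\ge n^{1/2+\epsilon}$.

The \emph{block} $(a,b)$, $a\le b$, of a labeling $\e\in[k]^n$ is the set of
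pairs of distinct nodes with labels $a$ and $b$. A block with $v$ pairs and $o$
edges has the scores
\[
\psi_\ml=\Bigl(\frac ov\Bigr)^{o}\Bigl(1-\frac ov\Bigr)^{v-o},\qquad
\psi_\icl=\frac{B(o+1/2,\,v-o+1/2)}{B(1/2,1/2)},
\]
both equal to $1$ if $v=0$. Let $\Psi_\ml(\e)$ and $\Psi_\icl(\e)$ be the
products over all blocks. The modularities of \cite{CL} are $n^{-2}\log\Psi$. The
ML and ICL estimators are any maximizers of $\Psi_\ml$ and $\Psi_\icl$ over
$[k]^n$. The loss $L(\e,\z)$ is the least number of disagreements between $\z$
and a relabeling of $\e$.

For $\s\in\mathbb N^k$ let
$\mu^{\s}_b=\bigotimes_a\Ber(P_{ba})^{\otimes s_a}$. This is the law of the
edges from a node with label $b$ to $s_a$ nodes of each community $a$. Define
\[
\Err(\s)=\sum_x\Bigl(\sum_b\mu^{\s}_b(x)-\max_b\mu^{\s}_b(x)\Bigr),\qquad
\En=N\Err\bigl((\lfloor n\pi_a\rfloor)_{a}\bigr).
\]
Thus $\Err(\s)$ is the least possible sum of the $k$ error probabilities of a
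test between the $\mu_b^\s$, and $\En/n$ is the least average error.

The two scores can be treated together if we compare their increments. Write
$f_p(y)=p^y(1-p)^{1-y}$. If $v'$ \emph{new} pairs are added to a block with $v$
\emph{old} pairs, the \emph{increment} is the ratio of the new score to the old
one.

\begin{lemma}\label{scores}
For every block, $\psi_\icl\le\psi_\ml\le n^3\psi_\icl$. If the old pairs contain
$o$ edges, the ICL increment equals
$\int\prod_{\rm new}f_Q(A_{ij})\,\Pi(dQ)$, where
$\Pi={\rm Beta}(o+1/2,v-o+1/2)$. If $v\ge1$, the ML increment is at most
$e^{v'/v}$ times the ICL increment.
\end{lemma}

The proof is in \ref{appA}.

\section{Strong consistency}\label{results}

Our condition on the blocks is
\begin{equation}\label{B}\tag{B}
P_{ab}(1-P_{ab})\ge n^{\epsilon}/N^2\quad\text{for all }a,b .
\end{equation}
Under \eqref{A} it holds for large $n$ whenever all entries of $P$ lie in
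$[1/n,1-1/n]$.

\begin{theorem}\label{main}
Assume \eqref{A}, and let $\hz$ be the ML or the ICL estimator. There are
$c_0,C>0$, depending only on $\epsilon$, with the following properties.
\begin{enumerate}
\item[(a)] Every estimator, even one that knows $\pi$ and $P$, has positive loss
with probability at least $c_0\min(\En,1)-o(1)$.
\item[(b)] If \eqref{B} holds, then $\P(L(\hz,\Z)>0)\le C\En+o(1)$.
\item[(c)] For arbitrary $P$ with $\En\le1$ and every fixed $\eta>0$,
\[
\P\bigl(L(\hz,\Z)\ge n^{\eta}(\En+1/n)\bigr)\to0 .
\]
In particular, $\hz$ is strongly consistent if $\En\le n^{-\epsilon}$.
\end{enumerate}
Hence, under \eqref{A} and \eqref{B}, strong consistency of ML, of ICL, and of at
least one estimator are each equivalent to $\En\to0$.
\end{theorem}

The proof compares every labeling with the true one. So the theorem also holds
for maximizers over any set that contains $\Z$ with probability tending to one,
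such as the set $\mathcal F(n,\alpha)$ of \cite{CL}.

For fixed parameters, recall the constant
\[
C(\pi,S)=\min_{b\ne c}\ \max_{0\le t\le1}\ \sum_a\pi_a
\bigl((1-t)S_{ab}+tS_{ac}-S_{ab}^{1-t}S_{ac}^t\bigr).
\]

\begin{corollary}\label{fixed}
Fix $k$, a positive $\pi$, and a symmetric $S$ with positive entries and distinct
columns. Let $P=\rho_nS$. Each of ML and ICL is strongly consistent if and only if
\[
n\rho_n\,C(\pi,S)-\log n+\tfrac12\log\log n\to+\infty .
\]
For $\rho_n=\log n/n$, this is the condition $C(\pi,S)\ge1$.
\end{corollary}

This answers both questions of \cite{CL}. When $k$ grows polynomially, pairwise
divergences no longer determine the threshold. Write
$I_s(x)=x\log(x/s)-x+s$.

\begin{corollary}\label{symmetric}
Let $k=\lfloor n^\kappa\rfloor$ with $0<\kappa<1/2$, and let $\pi$ be uniform.
Let $P_{aa}=s_1\log n/N$ and $P_{ab}=s_2\log n/N$ for $a\neq b$, with fixed
distinct $s_1,s_2>0$. Put
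\[
\Theta=\min_{x\text{ between }s_1\text{ and }s_2}
\bigl\{I_{s_1}(x)+(I_{s_2}(x)-\kappa)_+\bigr\}.
\]
If $\Theta>1$, then ML and ICL are strongly consistent. If $\Theta<1$, no
estimator is.
\end{corollary}

For example, $\Theta=(\sqrt{s_1}-\sqrt{s_2})^2-\kappa$ when
$I_{s_2}(\sqrt{s_1s_2})\ge\kappa$. The next result shows that the exponent $1/2$
in \eqref{A} and the exponent $2$ in \eqref{B} are the best possible.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Let $\sqrt{n\log n}\ll k\le n/\log^2n$, and let $\pi$ be uniform. For
every estimator $\widetilde\z$ that does not depend on $P$, there are matrices $P$
with entries in $[1/4,3/4]$ such that $\En\to0$, exact recovery is possible when
$P$ is known, and $\P(L(\widetilde\z,\Z)=0)\to0$.
\item[(b)] Let $k=2$, $\pi=(1/2,1/2)$, $P_{12}=P_{22}=o(N^{-2})$ and
$NP_{11}=\log N+\log\log N+2$. Then $\En\to0$ and exact recovery is possible, but
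neither ML nor ICL is strongly consistent.
\end{enumerate}
\end{theorem}

\begin{remark}
A union bound with a single Chernoff parameter $t$ for all misclassified nodes
gives an exponent with $\max_t\min_{b\ne c}$, which can be smaller than
$C(\pi,S)$. The proof of strong consistency in \cite{CL} exchanges this maximum
and minimum. Our argument tests each node separately and uses no result from
\cite{CL}.
\end{remark}

\section{Proofs of main results}\label{proofs}

The positive constants $c_0$ and $C$ may change from line to line. They depend
only on $\epsilon$ and on parameters declared fixed. Estimates are uniform and
hold for large $n$. ``With high probability'' (w.h.p.) means with probability
tending to one. A probability is \emph{negligible} if it is at most $n^{-K_n}$ for
a sequence $K_n\to\infty$ depending only on $\epsilon$. The standard inequalities
(I1)--(I5) are listed in \ref{appA}.

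Moving the entries of $P$ into $[n^{-4},1-n^{-4}]$ changes the law of the graph
and $\En$ by $O(n^{-2})$. In the proof of Theorem~\ref{main} and in the
appendices we assume this has been done. For parts (b) and (c) we may assume
$\En\le2$. Put
\[
\Eb=\En+\frac1n,\qquad \delta=\frac1{\log^2n},\qquad
u=\Bigl\lceil\frac{\log n}{\sqrt{\log\log n}}\Bigr\rceil .
\]
Call $\z$ \emph{regular} if its community sizes $\nn=(n_a)$ satisfy
$|n_a-n\pi_a|\le\sqrt N\log n$. This holds w.h.p., and we condition on a regular
$\z$. A \emph{rival} is a labeling $\e$ with $L(\e,\z)\ge1$ and
$\Psi(\e)\ge\Psi(\z)$, where $\Psi$ is either score. We relabel $\e$ so that the
number $m$ of \emph{misclassified} nodes, those with $e_i\ne z_i$, equals
$L(\e,\z)$.

Let $\mu_b=\bigotimes_{j\in[n]}\Ber(P_{bz_j})$. Set $A_{ii}=1$ if
$P_{z_iz_i}>1/2$, and $A_{ii}=0$ otherwise. This convention does not affect the
scores, and the law of the row $x_i=(A_{ij})_{j\in[n]}$ is at most $2\mu_{z_i}$.
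Define
\[
d_t(p,q)=1-\sum_{y=0,1}f_p(y)^{1-t}f_q(y)^t,\qquad h=d_{1/2}.
\]
For $q\in(0,1)^k$, $T\subset[n]$ and $x\in\{0,1\}^n$, define
\begin{gather*}
D_t(b,q)=\sum_jd_t(P_{bz_j},q_{z_j}),\qquad H(b,q)=D_{1/2}(b,q),\\
w_j^{bq}(x)=\log\frac{f_{P_{bz_j}}(x_j)}{f_{q_{z_j}}(x_j)},\qquad
w^{bq}_{T,v}(x)=\min_{|F|\le v}\ \sum_{j\in T\setminus F}w^{bq}_j(x).
\end{gather*}
A label $c$ in place of $q$ stands for the row $(P_{ca})_a$. The sets
\[
\cD_b(T,v)=\{x:\ w^{bc}_{T,v}(x)>v\text{ for all }c\ne b\}
\]
are decision regions that survive the removal of $v$ coordinates. We write
$\cD_b^0=\cD_b([n],0)$, and call node $i$ \emph{fragile} if
$x_i\notin\cD_{z_i}([n],3u)$. A set $T$ is \emph{admissible} if it omits exactly
$\lceil\delta N\rceil$ nodes of each community.

\subsection{Proof of Theorem~\ref{main}(c)}

We show that w.h.p.\ there is no rival with $m\ge n^\eta\Eb$. The idea is to find
tests that almost all nodes pass under the true law, and that misplaced nodes
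rarely pass under the law fitted to $\e$.

\medskip\noindent\emph{Step 1: change of measure.}
Let $\widehat Q$ be the matrix of edge densities of the blocks of $\e$, with the
value $0$ for an empty block. Let $m_c$ count the misclassified nodes with
$c\in\{e_i,z_i\}$. Call a label $c$ \emph{special} if
\[
m_c>\delta N\qquad\text{or}\qquad\sum_jh(\widehat Q_{ce_j},P_{cz_j})>1 .
\]
Let $\cS$ be the set of special labels, $r=|\cS|$ and $\ell=m+rk$. A
\emph{scenario} $\sigma$ is a possible value of the triple formed by $\e$, $\cS$
and the rows of $\widehat Q$ indexed by $\cS$. There are at most $n^{2m+3rk}$
scenarios with given $m$ and $r$. So an event that fails with probability at most
$n^{-5\ell}$ for each scenario holds w.h.p.\ for all of them.

Fix a scenario, and let $V=\{i:e_i=z_i\notin\cS\}$. Pairs inside $V$ are old, and
all other pairs are new. The old pairs form the same blocks for $\e$ and $\z$, so
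a rival has a product of increments at least that of $\z$. Blocks with a special
label contain no old pairs. For either labeling, a block $(a,b)$ without special
labels has $v\ge c_0N^2$ old pairs and $v'\le CN(m_a+m_b)$ new ones. For these
blocks,
\begin{equation}\label{fractions}
v'/v\le C\delta,\qquad \sum v'/v\le Cmk/N\le Cmn^{-2\epsilon}.
\end{equation}

Define a law $\P_\sigma$ as follows. Draw the old entries as under $\P$. In blocks
with a special label, put $Q_{ab}=\widehat Q_{ab}$. In the other blocks, draw
$Q_{ab}$ independently from the Beta laws $\Pi$ of Lemma~\ref{scores}. Then draw
the new entries independently from $\Ber(Q_{e_ie_j})$. Let $p_\sigma$ and $p_\z$
be the conditional probabilities of the new entries given the old ones, under
$\P_\sigma$ and $\P$, and let $R_\sigma=p_\sigma/p_\z$. Then
$\E[R_\sigma;G]=\P_\sigma(G)$ for every event $G$.

By Lemma~\ref{scores} and \eqref{fractions}, the product of the increments of $\e$
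is at most $e^{o(m)}p_\sigma$. That of $\z$ is at least
$n^{-3rk}e^{-o(m)-Y}p_\z$, where $Y$ is the variable of Lemma~\ref{denominator}
for the blocks without special labels. That lemma and Markov's inequality give,
for each fixed $\lambda\geq1$,
\[
\P\bigl(\mathcal G,\ Y>(6/\lambda)\ell\log n\bigr)\le e^mn^{-6\ell}\le n^{-5\ell},
\]
where $\mathcal G$ holds w.h.p.\ and does not depend on $\sigma$. As $\lambda$ is
arbitrary, w.h.p.\ the scenario of every rival satisfies
\begin{equation}\label{Rlower}
R_\sigma\ge n^{-o(\ell)-3rk}.
\end{equation}

\medskip\noindent\emph{Step 2: few labels are special.}
Let $r'$ count the special labels $c$ with $m_c\le\delta N$. For each of them, at
least $c_0N$ nodes have $e_i=z_i=c$. Each such node satisfies
$\sum_{j\ne i}h(\widehat Q_{e_ie_j},P_{z_iz_j})\ge1/2$, since the omitted term
also occurs for another such node. The entries in blocks of $\e$ with a special
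label are independent of the other entries, and the other entries contribute to
$R_\sigma$ a factor of mean at most one. Hence
$\E\sqrt{R_\sigma}\le e^{-c_0r'N}$.

So w.h.p.\ $\sqrt{R_\sigma}\le n^{5\ell}e^{-c_0r'N}$ for all scenarios. With
\eqref{Rlower}, this gives $r'N\le C\ell\log n$ for every rival. Also
$r-r'\le2m/(\delta N)$ and $k\log n=o(N)$. Therefore w.h.p.\ every rival satisfies
\begin{equation}\label{few}
rN\le Cm\log^2n,\qquad rk=o(m),\qquad R_\sigma\ge n^{-o(m)}.
\end{equation}
From now on we consider only scenarios with $m\ge n^\eta\Eb$ that satisfy the
first two bounds.

\medskip\noindent\emph{Step 3: tests under the true law.}
Let $M_0$ be the set of misclassified nodes with $e_i,z_i\notin\cS$. It has at
most $\delta N$ nodes in each community, so we can fix an admissible $T$ disjoint
from $M_0$.

For $c\in\cS$ and $a\in[k]$, average $\widehat Q_{ce_j}$ over the nodes $j\in T$
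with $z_j=a$. Round this average toward $1/2$ to a point $q^c_a$ of
$n^{-2}\mathbb Z\cap(0,1)$. The vector $q^c$ lies in a fixed net of at most
$n^{2k}$ points. Lemma~\ref{heavy} supplies a constant $\gamma\in(0,\epsilon]$, a
label $\beta(q^c)$, thresholds $y_b(q^c)$ and weights $W_b(q^c)$. Put
$\beta(c)=\beta(q^c)$ for $c\in\cS$, and $\beta(c)=c$ otherwise.

Call $i$ \emph{foreign} if $z_i\ne\beta(e_i)$. Foreign nodes lie outside $V$. A
foreign node with $z_i=b$ and $e_i=c$ \emph{passes} if
\[
x_i\in\cD_b(T,2u)\quad(c\notin\cS),\qquad\quad
w^{bq^c}_{T,2u}(x_i)>y_b(q^c)\quad(c\in\cS).
\]
It can fail only for one of three reasons.
\begin{enumerate}
\item It is fragile. By Lemma~\ref{robust} and Markov's inequality, w.h.p.\ there
are at most $n^{\eta/2}\Eb=o(m)$ fragile nodes.
\item We have $c\in\cS$ and $w^{bq^c}_{[n],3u}(x_i)\le y_b(q^c)+u$. For a given
net point $q$, let $X$ count the nodes with $z_i\ne\beta(q)$ that satisfy this
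inequality. By (I2) and Lemma~\ref{heavy}, $\E2^X\le\exp(CNn^{-\gamma/2})$. So
w.h.p.\ $X\le Nn^{-\gamma/3}$ for all net points. This accounts for at most
$rNn^{-\gamma/3}=o(m)$ nodes.
\item The conclusion of Lemma~\ref{columns} fails for $x_i$ and $T$, with $q$ a
row of $P$ or $q=q^c$. For each node this has negligible probability. By (I2), the
probability that it happens for at least $j$ nodes is at most
$(n^{1-K_n/2})^j$. Taking $j=\lceil m/\sqrt{K_n}\rceil$ shows that w.h.p.\ it
happens for $o(m)$ nodes in every scenario.
\end{enumerate}
Thus there is $\xi_n\to0$ such that w.h.p.\ every scenario satisfies the event
$G_\sigma$ that at most $\xi_nm$ foreign nodes fail. By \eqref{few} and the change
of measure, it remains to show that
\begin{equation}\label{goal}
\sum_\sigma n^{o(m)}\,\P_\sigma(G_\sigma)\to0 .
\end{equation}

\medskip\noindent\emph{Step 4: tests under $\P_\sigma$.}
Take the weights $W_{cb}$ of Lemma~\ref{weights}. To a foreign node with $z_i=b$
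and $e_i=c$, assign
\[
W(i,c)=\begin{cases}
W_{cb},&b,c\notin\cS,\\
W_{cb}^{1/2},&b\in\cS,\ c\notin\cS,\\
W_b(q^c),&c\in\cS .
\end{cases}
\]
All these numbers are at least $n^{-9}$. We claim that
\begin{equation}\label{product}
\P_\sigma(G_\sigma)\le n^{o(m)}\prod_{i\text{ foreign}}W(i,e_i).
\end{equation}

Let $Q^\circ$ equal $\widehat Q$ in blocks with a special label and $P$ elsewhere.
Let $c\notin\cS$. For each $a\notin\cS$, at least half of the nodes with $e_j=a$
lie in $V$. The definition of $\cS$ therefore gives
$\sum_jh(Q^\circ_{ce_j},\widehat Q_{ce_j})\le2$. Since $\sqrt h$ is a metric,
\[
\sum_jh(Q^\circ_{ce_j},P_{cz_j})\le6 .
\]
This inequality involves only the scenario.

Let $\mathcal U$ be the random set of $c\notin\cS$ with
$\sum_jh(Q_{ce_j},Q^\circ_{ce_j})>1$. By \eqref{posterior} and independence of the
blocks, $\P_\sigma(\mathcal U\supset U)\le(n^{3k}e^{-c_0N})^{|U|}$ for every $U$.
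Consequently
\begin{equation}\label{U}
\E_\sigma\, n^{9\delta N|\mathcal U|}\le\bigl(1+n^{9\delta N+3k}e^{-c_0N}\bigr)^k\le2 .
\end{equation}

Now condition on $Q$. For $c\notin\cS\cup\mathcal U$ we have
$\sum_jh(Q_{ce_j},P_{cz_j})\le14$, and the diagonal entry of a row adds at most
$1$. By Lemma~\ref{weights}, a foreign node with this label passes with
probability at most $W_{cb}$. By Lemma~\ref{heavy}(iii), a foreign node with
$c\in\cS$ passes with probability at most $W_b(q^c)^2$.

Each test reads only the columns in $T$. Since $T\cap M_0=\emptyset$, the tests of
nodes in $M_0$ are independent of each other and of the remaining tests. The
remaining tests read each entry at most twice, so (I2) bounds their joint
probability by the product of the square roots. There are $n^{o(m)}$ choices of
the failing nodes. We discard these nodes, and the at most $\delta N|\mathcal U|$
foreign nodes with $e_i\in\mathcal U$, at a cost of $n^9$ each. Then \eqref{U}
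gives \eqref{product}.

\medskip\noindent\emph{Step 5: summation.}
Fix $m$, $\cS$ and $(q^c)_{c\in\cS}$. Given $m$, there are $n^{o(m)}$ choices of
the last two by \eqref{few}. Given $\e$ as well, there are $n^{o(m)}$ choices of
the special rows of $\widehat Q$. By Lemmas~\ref{weights} and~\ref{heavy} and the
Cauchy--Schwarz inequality, the total weight of the pairs $(i,c)$ with
$z_i\ne\beta(c)$ is
\[
\Sigma_1\le n^{o(1)}\Eb+CrN\sqrt{kn^{o(1)}/N}+CrNn^{-\gamma/2}\le mn^{-\eta'}
\]
for a fixed $\eta'>0$. A misclassified node that is not foreign has $e_i\in\cS$
and $z_i=\beta(e_i)$. The number of possible pairs $(i,e_i)$ of this kind is
$\Sigma_2\le CrN\le Cm\log^2n$.

Let $m'\ge m$ count the nodes that are misclassified or foreign, and let $g$ count
the foreign ones. Lemma~\ref{owner} gives $g\ge c_0m$, and hence $g\ge c_0m'$. The
labeling $\e$ is determined by its values on these $m'$ nodes. For given $m'$ and
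$g$, the sum over $\e$ of the product in \eqref{product} is therefore at most
\[
\frac{\Sigma_1^{g}}{g!}\,\frac{\Sigma_2^{m'-g}}{(m'-g)!}
\le(C\log^2n)^{m'}n^{-\eta'g}\le n^{-c_0\eta'm'+o(m')}.
\]
Summing over $1\le m\le m'$ and $g\le m'$ proves \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{main}(b)}

Put $\eta=\epsilon/100$. The previous proof, applied with $\eta/2$, leaves only
rivals with $m\le n^\eta$. There are at most $n^{3n^\eta}$ such labelings, so terms
of size $C\exp(-c_0n^{3\eta})$ can be ignored for each one. Let $M$ be the set of
misclassified nodes of $\e$. Let $\P_\e$ be the law of the SBM with labels $\e$
and the true matrix $P$, keeping the diagonal defined from $\z$.

\medskip\noindent\emph{Step 1: removing the estimated parameters.}
Use the notation of Step~1 above with $\cS=\emptyset$. Call a matrix $Q$
\emph{good} if $h(Q_{ab},P_{ab})\le n^{4\eta}/N^2$ for all $a,b$. By
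\eqref{posterior} and (I1), both the random matrix of $\P_\sigma$ and the matrix
$\widehat P$ of old edge densities are good outside a probability
$\exp(-c_0n^{4\eta})$.

For good $Q$, \eqref{B} gives
$|\log(f_{Q_{ab}}/f_{P_{ab}})|\le n^{-\epsilon/3}$. Fix either labeling, and let
$\Lambda$ be the log-likelihood ratio of $Q$ to $P$ on the at most $mn$ new pairs.
By (I4), under either matrix and for $\lambda=\pm n^{3\eta}$,
\[
\E e^{\lambda\Lambda}\le\exp(C\lambda^2mn\,n^{4\eta}/N^2)\le2 .
\]
Thus $|\Lambda|\le1$ outside a probability $4\exp(-n^{3\eta})$.

An ML increment is at least the likelihood of the new entries at $\widehat P$. By
Lemma~\ref{scores} and \eqref{fractions}, the product of the increments of $\z$ is
then at least $p_\z/6$, outside an ignorable event. That of $\e$ is at most
$2p_\sigma$. For every event $G$, up to ignorable terms,
\begin{equation}\label{known}
\P(\e\text{ is a rival},\ G)\le12\,\P_\sigma(G)\le C\,\P_\e(G).
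\end{equation}

\medskip\noindent\emph{Step 2: the event $G$.}
Put $\tau=n^{10\eta}/N$. A value $y$ of $A_{ij}$ is \emph{rare} if
$f_{P_{z_iz_j}}(y)\le\tau$. Diagonal values are never rare. Let $\bar x_{ia}$ be
the mean of $x_i$ over community $a$. Let $G$ be the event that
\begin{enumerate}
\item[(G1)] $x_i\in\cD^0_{z_i}$ for all $i$;
\item[(G2)] $h(\bar x_{ia},P_{z_ia})\le C_1\log n/N$ for all $i$ and $a$;
\item[(G3)] no entry between two fragile nodes is rare.
\end{enumerate}
By Lemma~\ref{thin}, (G1) fails with probability at most $C\Eb$. By (I1), (G2)
holds w.h.p.\ for a large constant $C_1$. By Lemmas~\ref{pair} and~\ref{robust}
and \eqref{B}, (G3) fails with probability at most
$(\tau+n^{-\epsilon}\log^2n)\,n^{o(1)}=o(1)$.

\medskip\noindent\emph{Step 3: the probability of $G$ under $\P_\e$.}
Suppose first that $h(P_{e_ia},P_{z_ia})>n^{3\eta}/N$ for some $i\in M$ and some
$a$. On (G2), the mean of $x_i$ over the nodes of community $a$ outside $M$ is at
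$h$-distance at least $n^{3\eta}/(2N)$ from $P_{e_ia}$. By (I1), $\P_\e(G)$ is
ignorable.

Otherwise, for $i,j\in M$, the numbers $P_{e_iz_j}$, $P_{e_ie_j}$ and, on (G2),
$\bar x_{iz_j}$ are within $h$-distance $Cn^{3\eta}/N$ of $P_{z_iz_j}$. Under the
corresponding Bernoulli laws, a rare value has probability at most $C\tau$. The
probabilities of a value that is not rare agree up to a factor $1+O(n^{-3\eta})$.

Condition on the entries inside $M$. The rows indexed by $M$ become independent.
If $z_i=b$ and $e_i=c$, row $i$ has law $\mu_c(\,\cdot\mid x_M=y)$, where
$y=(A_{ij})_{j\in M}$. Let $\widetilde\cD_b$ be the set of $x\in\cD^0_b$ that
satisfy the bounds (G2) for $b$ with a larger constant $C_2$. Membership in this
set depends only on the community means $\bar x_a$. Given these means, the
coordinates in $M$ are sampled without replacement, so they equal $y$ with
probability at most $2\prod_{j\in M}f_{\bar x_{z_j}}(y_j)$. If $y$ has $d$ rare
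values, Bayes' formula and \eqref{B} give
\begin{equation}\label{bayes}
\mu_c(\widetilde\cD_b\mid x_M=y)\le C\,\mu_c(\cD^0_b)\,\Gamma^d,\qquad
\Gamma=C\tau N^2n^{-\epsilon}.
\end{equation}

There is a better bound for nodes that are not fragile. Suppose $d\le3u$, and flip
the rare values of $y$. Each flipped coordinate has $w_j^{bc'}\ge-\log2$ for every
$c'$. So a row that is not fragile and satisfies (G2) is sent into
$\widetilde\cD_b$, if $C_2$ is large enough. Thus \eqref{bayes} applies with
$d=0$. If $d>3u$, we use $1\le n^{-9}\Gamma_1^d$, where
$\Gamma_1=n^{3/u}=n^{o(1)}$. With $W^0_{cb}=\mu_c(\cD_b^0)+n^{-9}$, a fragile node
therefore contributes at most $CW^0_{cb}\Gamma^d$, and any other node at most
$CW^0_{cb}\Gamma_1^d$.

By (G3), each rare entry inside $M$ is charged at most $\Gamma\Gamma_1$. Under
$\P_\e$ these entries are independent, and each is rare with probability at most
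$C\tau$. Summing over the $2^m$ possible sets of fragile nodes of $M$, we obtain
\[
\P_\e(G)\le2^m(1+C\tau\Gamma\Gamma_1)^{m^2}\prod_{i\in M}CW^0_{e_iz_i}
\le\prod_{i\in M}C'W^0_{e_iz_i},
\]
because $m^2\tau\Gamma\Gamma_1\le n^{22\eta-\epsilon+o(1)}$. The sets $\cD_b^0$
are disjoint, so Lemma~\ref{thin} gives
$\sum_i\sum_{c\ne z_i}W^0_{cz_i}\le C\Eb$. The sum of these bounds over
$\e\neq\z$ is at most $e^{C\Eb}-1\le C'\Eb$. Together with \eqref{known} and
Step~2, this proves (b). \qed

\subsection{Proof of Theorem~\ref{main}(a)}

Let $B_i$ be the event that some change of the single label $z_i$ multiplies the
likelihood of the graph by at least $1/2$. Let $X$ count the events $B_i$ that
occur, and let $\lambda=\E X$.

Put $s_a=n_a-1$. If $z_i=b$, the entries $A_{ij}$, $j\neq i$, consist of a sample
from $\mu_b^\s$ and one extra entry for each community other than $b$. Suppose
$\mu_c^\s\ge\mu_b^\s$ at this sample and $H(b,c)\le20\log n$. The laws of the
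extra entries under $b$ and $c$ are at total variation distance $o(1)$, so $B_i$
has conditional probability at least $1/2$. A label $c$ with $H(b,c)>20\log n$ has
$\mu_b^\s(\mu_c^\s\ge\mu_b^\s)\le n^{-10}$ by (I5). Lemma~\ref{thin} now gives
\[
\lambda\ge c_0N\Err(\s)-o(1)\ge c_0\En-o(1).
\]

To bound $\E X^2$, split $B_i\cap B_j$ according to the value of $A_{ij}$. Values
of probability at least $\log^2n/N^2$ contribute at most $C\lambda^2+o(1)$ in
total, by Lemma~\ref{pair}. The number of entries of a row taking a less likely
value has mean at most $n^{-\epsilon}$. It therefore exceeds
$\lceil9/\epsilon\rceil$ with probability at most $n^{-9}$, and such values
contribute at most $C\lambda+o(1)$. By the second moment method,
\[
\P(X\ge1)\ge c_0\min(\En,1)-o(1)
\]
for every regular $\z$.

Now remove the conditioning, and let $\widetilde\z$ be an estimator, which we may
take to be deterministic. Consider the pairs $(\z,A)$ with $\z$ regular, $X\ge1$
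and $L(\widetilde\z(A),\z)=0$. For each of them, make one change of label as in
the definition of $B_i$. The resulting pair $(\z',A)$ has
$L(\widetilde\z(A),\z')>0$, and its probability is at least $\epsilon^2/2$ times
that of $(\z,A)$. The map is injective, since distinct relabelings of a regular
vector differ in more than two places. Hence
\[
\P(\Z\text{ regular},\ X\ge1)\le(1+2\epsilon^{-2})\,\P(L(\widetilde\z,\Z)>0).
\qquad\qed
\]

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{fixed}]
For fixed $k$, $\En$ is of the order of $n$ times the largest overlap
$\sum_x\min(\mu_b^\s,\mu_c^\s)$, $b\neq c$, where $s_a=\lfloor n\pi_a\rfloor$.
Passing to subsequences, assume that $n\rho_n/\log n$ has a limit in $[0,\infty]$.
By (I5), $\En\to\infty$ if the limit is $0$, and $\En\le1/n$ if it is $\infty$.
Parts (a) and (c) of Theorem~\ref{main} settle these cases.

Otherwise \eqref{B} holds, and we estimate the overlap as in \cite{ZL}. Uniformly
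in $t\in[0,1]$, the function
$\Lambda(t)=\log\sum_x(\mu_b^\s)^{1-t}(\mu_c^\s)^t$ equals $-n\rho_n$ times the
sum in the definition of $C(\pi,S)$, up to $o(1)$. Its minimizer $t$ stays away
from $0$ and $1$. Under the law proportional to $(\mu_b^\s)^{1-t}(\mu_c^\s)^t$,
the variable $Y=\log(\mu_c^\s/\mu_b^\s)$ is a centered sum of bounded independent
terms, with variance of order $\log n$. The overlap equals
$e^{\Lambda(t)}\E e^{\min(-tY,(1-t)Y)}$. By the Berry--Esseen theorem, the
expectation is of order $(\log n)^{-1/2}$. So
$\En\asymp ne^{-n\rho_nC(\pi,S)}(\log n)^{-1/2}$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{symmetric}]
Suppose $s_1>s_2$; for $s_1<s_2$, reverse the inequalities between counts. The
best test chooses a community containing the most neighbors of the node. Let
$X_1,\dots,X_k$ be these independent binomial counts, for a node of community $1$.
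Then
\[
\En\asymp n\,\P\Bigl(X_1\le\max_{a\ge2}X_a\Bigr)
\asymp n\sum_d\P(X_1=d)\min\{1,k\,\P(X_2\ge d)\}.
\]
For $d=x\log n$ with $x$ bounded, Stirling's formula gives
$\P(X_1=d)=n^{-I_{s_1}(x)+o(1)}$ and
$\P(X_2\ge d)=n^{-I_{s_2}(x\vee s_2)+o(1)}$. Values of $x$ outside $[s_2,s_1]$ do
not improve the exponent. Hence $\En=n^{1-\Theta+o(1)}$, and Theorem~\ref{main}
applies.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

(a) Let $P_{ab}=1/2+\theta s_{ab}$, where $\theta^2=K\log n/n$, $K$ is a large
constant, and the $s_{ab}=s_{ba}$ are independent uniform signs. W.h.p.\ the sign
matrix has two properties:
\begin{itemize}
\item any two rows differ in at least $k/3$ places;
\item a permutation that moves $d$ labels changes at least $c_0dk$ entries.
\end{itemize}
Both follow from Hoeffding's inequality and a union bound. For the second, note
that such a permutation moves at least $d(k-1)/2$ unordered pairs of labels. At
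least a third as many disjoint couples can be formed from a moved pair and its
image, and there are at most $k^{2d}$ such permutations.

Fix a sign matrix with these properties. Then $\En\to0$ by (I5). W.h.p.\ all
$n_a$ lie in $[N/2,2N]$. For a labeling $\e$, let $\Delta$ count the pairs with
$s_{e_ie_j}\ne s_{z_iz_j}$. Let $m=L(\e,\z)$, and suppose the optimal relabeling
moves $d$ labels. By the first property, in each class of $\e$, all nodes outside
one community belong to at least $n/12-1$ of these pairs. So $\Delta\ge c_0nm$ by
Lemma~\ref{owner}. By the second property, $\Delta\ge c_0dNn-mn$. Together these
give $\Delta\ge c_0n(m+d)$. When $P$ is known, $\e$ is at least as likely as $\z$
with probability at most $e^{-c_0\theta^2\Delta}\le n^{-c_0K(m+d)}$. There are at
most $n^{2(m+d)}$ labelings with given $m$ and $d$. So maximum likelihood with
known $P$ is strongly consistent for large $K$.

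Now average over the signs. Given $\Z$, the blocks are independent. The law of a
block with $v$ pairs has $1+\chi^2\le\cosh(4\theta^2v)$ with respect to the
uniform law. So the mutual information between $\Z$ and $A$ is at most
\[
8\theta^4\,\E\sum_{\rm blocks}v^2\le C\theta^4k^2N^4=CK^2N^2\log^2n=o(n\log n).
\]
An estimate is correct for at most $k!$ of the $k^n$ labelings. By Fano's
inequality, the average success probability of $\widetilde\z$ tends to zero. The
same is then true along some sequence of sign matrices with the two properties.

\medskip
(b) We may take $P_{12}=P_{22}=0$, which changes the law and $\En$ by $o(1)$. Put
$\lambda=NP_{11}$. Then $\En\sim Ne^{-\lambda}\to0$, and w.h.p.\ community $2$ is
exactly the set of isolated nodes.

The factorial moments of the number of nodes of degree one show that it is
asymptotically Poisson, with mean $\lim N\lambda e^{-\lambda}=e^{-2}$. Suppose $i$
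is such a node, and regard the pairs containing $i$ as new. W.h.p.\ the old
density of block $(1,1)$ is $P_{11}(1+O(N^{-1/3}))$, and both communities have
$N(1+O(N^{-1/3}))$ nodes. With label $1$, the product of the increments is then
asymptotic to $P_{11}e^{-\lambda}\sim e^{-2}N^{-2}$ for both scores. With label
$2$, one edge enters an edgeless block of about $N^2$ pairs. The product is then
asymptotic to $e^{-1}N^{-2}$ for ML and to $N^{-2}/2$ for ICL. Both scores
strictly prefer the wrong label. So both estimators fail with probability at least
$1-\exp(-e^{-2})-o(1)$. \qed

\section{Discussion}\label{discussion}

Under \eqref{A} and \eqref{B}, not knowing $P$ has no effect on the threshold for
exact recovery, and ML and ICL attain that threshold. Their failure probability is
within a constant factor of the Bayes optimum, up to an additive $o(1)$.
Theorem~\ref{sharp} explains the two hypotheses. Once $k\gg\sqrt{n\log n}$, the
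graph may contain too little information to learn the $k^2$ parameters. If a block
is almost empty, one edge can change its estimated probability enough to mislead
both estimators.

We have not determined what happens for
$n^{1/2-o(1)}\le k\lesssim\sqrt{n\log n}$, or when the factor $n^\epsilon$ in
\eqref{B} is replaced by a more slowly growing one. We assume that $k$ is known;
see \cite{CLM} for its estimation when it is fixed. Finally, our results concern
exact maximizers, and we make no claim about computing them efficiently.

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{General auxiliary results}\label{appA}

We use the following standard facts. Here $\kl$ is the Kullback--Leibler
divergence between Bernoulli laws.
\begin{enumerate}
\item[(I1)] $\sqrt h$ is a metric, $h(p,q)\le|p-q|$, and $\kl\ge2h$. The mean
$\hat p$ of $v$ independent $\Ber(p)$ variables satisfies
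$\P(v\kl(\hat p,p)\ge t)\le2e^{-t}$.
\item[(I2)] (Finner \cite{Finner}.) Suppose $g_i\ge0$ are functions of independent
variables, and each variable enters at most two of them. Then
$\E\prod g_i\le\prod(\E g_i^2)^{1/2}$.
\item[(I3)] Suppose $Y_j$ are independent, $|Y_j|\le1$ and
$\sum(|\E Y_j|+\E Y_j^2)\le\Lambda$. Then
$\P(|\sum Y_j|\ge t)\le2(e\Lambda/t)^t$ for $t\ge\Lambda$. This follows from
$\E e^{\pm\lambda\sum Y_j}\le\exp(\Lambda e^\lambda)$. For bounded $\Lambda$ and
$t=u$, the probability is negligible.
\item[(I4)] Let $w=\log(f_p(y)/f_q(y))$ with $y\sim\Ber(p)$. Each of
$\P(|w|>1)$, $|\E[w;|w|\le1]|$ and $\E[w^2;|w|\le1]$ is at most $Ch(p,q)$. Indeed,
$\max(f_p,f_q)\le C(\sqrt{f_p}-\sqrt{f_q})^2$ where $|w|>1$, and elsewhere
$|wf_p-(f_p-f_q)|\le Cw^2f_p\le C'(\sqrt{f_p}-\sqrt{f_q})^2$.
\item[(I5)] For two products $\mu,\nu$ of Bernoulli laws with coordinatewise
distances $h_j$, the number $B=\prod(1-h_j)$ satisfies
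$B^2/2\le\sum_x\min(\mu,\nu)\le B$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{scores}]
The formula for the ICL increment is Beta conjugacy, and
$\psi_\icl\le\psi_\ml$ because an average is at most a maximum. Add one entry to
$v$ entries, of which $o$ have the same value as the new one. The ICL increment is
$(o+1/2)/(v+1)$. The ML increment is $g(o)/g(v)$, where
\[
g(s)=(s+1)^{s+1}/s^s=\exp\int_s^{s+1}(1+\log x)\,dx .
\]
Concavity gives $g(o)\le e(o+1/2)$, and $(1+1/v)^v\ge e^{v/(v+1)}$ gives
$g(v)\ge(v+1)e^{1-1/(v+1)}$. So the ratio of the two increments is at most
$e^{1/(v+1)}$. Multiplying over successive entries proves the remaining claims.
\end{proof}

Suppose the $v$ old entries of a block are independent $\Ber(p)$, and let $F(Q)$
be their likelihood. The density of $\Pi$ with respect to the prior $\Pi_0$ is
$F(Q)/\psi_\icl\le n^3F(Q)/\psi_\ml\le n^3\sqrt{F(Q)/F(p)}$. Taking expectations,
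\begin{equation}\label{posterior}
\E\,\Pi(dQ)\le n^3e^{-vh(Q,p)}\,\Pi_0(dQ).
\end{equation}

Let $\mathcal G$ be the event that each block $(a,b)$ of $\z$, with $U$ pairs and
edge density $\hat p$, satisfies $U\kl(\hat p,P_{ab})\le3\log n$. It holds
w.h.p.\ by (I1).

\begin{lemma}\label{denominator}
In some blocks of $\z$, fix sets of new pairs that form fractions
$\varphi_{ab}\le C\delta$ of these blocks. Let $e^Y$ be the true likelihood of the
new entries divided by the product of the ML increments. For fixed $\lambda\ge1$,
\[
\E[e^{\lambda Y};\mathcal G]\le
\exp\Bigl(C\Bigl(n^\epsilon\sum\varphi_{ab}+1/n\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Condition on the numbers of edges in the blocks, assuming $\mathcal G$. The blocks
remain independent. Consider one with parameter $p$, $U$ pairs, $o$ edges, $v$ old
pairs and fraction $\varphi$. By symmetry assume $\hat p=o/U\le1/2$. If $\hat p_0$
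is the old density, this block contributes
$v\kl(\hat p_0,p)-U\kl(\hat p,p)$ to $Y$. This is nonpositive if $o=0$.

For $o\ge1$, put $X=v(\hat p_0-\hat p)$ and
$\theta=\operatorname{logit}\hat p-\operatorname{logit}p$. We have
\[
\kl(\hat p_0,p)=\kl(\hat p_0,\hat p)+\kl(\hat p,p)+(\hat p_0-\hat p)\theta .
\]
Since $\kl\le\chi^2$, the contribution is at most $4X^2/o+\theta X$. Here
$\varphi o-X$ is the number of new edges, which is hypergeometric. So $|X|\le o$,
$\E X^2\le\varphi o$, and Hoeffding's comparison with sampling with replacement
\cite{Hoeffding} gives
\begin{equation}\label{hyper}
\E e^{\alpha X}\le\exp\bigl(\varphi o(e^{-\alpha}-1+\alpha)\bigr),\qquad\alpha\in\mathbb R .
\end{equation}

On $\mathcal G$ we have $Uh(\hat p,p)\le\frac32\log n$. If $o\ge12\log n$, this
gives $|\theta|\le C\sqrt{\log n/o}$. If $o<12\log n$, it gives $Up\le C\log n$,
and hence $-\log(C\log n)\le\theta\le C\log n$. In both cases \eqref{hyper} yields
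$\E e^{2\lambda\theta X}\le\exp(\varphi(\log n)^{C})$.

Next fix $K$, and take $\alpha=\pm Kx/o$ in \eqref{hyper}, for $0\le x\le o$. As
$\varphi\to0$, we get $\P(|X|\ge x)\le2e^{-Kx^2/(2o)}$ for large $n$. So
$X'=8\lambda X^2/o$ has bounded exponential moments of every fixed order.
Splitting at $X'=\epsilon\log n$,
\[
\E e^{X'}-1\le n^\epsilon\,\E X'+n^{-2}\,\E e^{(1+2/\epsilon)X'}
\le C(n^\epsilon\varphi+n^{-2}).
\]
Apply the Cauchy--Schwarz inequality and multiply over the at most $n$ blocks.
\end{proof}

\begin{lemma}\label{owner}
Suppose $c_0N\le n_a\le CN$ for all $a$. For every map $\beta:[k]\to[k]$ and every
$\e$, the number $g$ of nodes with $z_i\ne\beta(e_i)$ is at least
$L(\e,\z)/(1+C/c_0)$.
\end{lemma}

\begin{proof}
If the image of $\beta$ omits $d$ labels, then $g\ge dc_0N$. Changing $\beta$ at
$d$ labels makes it a permutation, and creates at most $dCN$ new disagreements.
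\end{proof}

\section{Concentration results for the test of one node}\label{appB}

\begin{lemma}\label{thin}
Suppose $s_a\ge c_0N$ and $(1-\theta)s_a\le s_a'\le s_a$ for all $a$, where
$\theta\le1/2$. Then
\[
\Err(\s)\le\Err(\s')\le2n^{80\theta}\Err(\s)+n^{-9}.
\]
In particular, $N\Err(\nn)\le C\Eb$ and $\En\le CN\Err(\nn)+1/n$. Moreover, for
every $\s$ and $v\ge0$,
\begin{equation}\label{margin}
\Err(\s)\le\sum_b\mu^\s_b\bigl(\mu^\s_c\ge e^{-v}\mu^\s_b\text{ for some }c\ne b\bigr)
\le(1+e^v)\Err(\s).
\end{equation}
\end{lemma}

\begin{proof}
Removing observations cannot decrease the error. Write $x=(x',x'')$, where $x'$ is
the part retained, and write $\mu',\mu''$ for the marginals. Let $b^*=b^*(x')$
maximize $\mu'_b(x')$. The summand of $\Err(\s)$ is at least
\[
\sum_{b\ne b^*}\min(\mu_b^\s,\mu_{b^*}^\s)(x)\ge
\sum_{b\ne b^*}\mu_b'(x')\min(\mu''_b,\mu''_{b^*})(x'').
\]
If $\sum_as_ah(P_{ba},P_{b^*a})\le20\log n$, then (I5) shows that the last minimum
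sums over $x''$ to at least $n^{-80\theta}/2$. By (I5), each of the other pairs
$(b,b^*)$ contributes at most $n^{-10}$ to $\Err(\s')$. This proves the first
claim. For the second, compare $\nn$ and $(\lfloor n\pi_a\rfloor)$ with their
coordinatewise minimum.

For \eqref{margin}, fix $x$ and a maximizing label. The other labels contribute
exactly the summand of $\Err(\s)$. The maximizing label contributes at most $e^v$
times that summand.
\end{proof}

For $R\ge4$ we have $w^{bq}_{T,v}\ge\sum_{j\in T}\min(w^{bq}_j,R)-Rv$. Also
$\mu_b(w_j^{bq}>4)\le3h(P_{bz_j},q_{z_j})$. Chernoff's bound therefore gives, for
$0<t<1$,
\begin{equation}\label{trim}
\mu_b(w^{bq}_{T,v}\le y)\le\exp\bigl(ty+tRv-D_t^T+3e^{-tR}H^T\bigr),
\end{equation}
where $D_t^T$ and $H^T$ are the sums defining $D_t(b,q)$ and $H(b,q)$, restricted
to $T$. For $t=1/2$ and $R=4$, the bound is at most $\exp(y/2+2v-H^T/2)$.

\begin{lemma}\label{columns}
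Let $T$ be admissible and $q\in(0,1)^k$. Outside an event of negligible
$\mu_b$-probability, either $w^{bq}_{T,2u}\ge w^{bq}_{[n],3u}-u$ or
$w^{bq}_{T,2u}>\log n$.
\end{lemma}

\begin{proof}
If $H(b,q)>\log^2n$, use \eqref{trim} and $H^T\ge H(b,q)/2$. Otherwise the
coordinates outside $T$ contribute at most $C\delta\log^2n=C$ to $H(b,q)$. By (I3)
and (I4), outside a negligible event, at most $u$ of them have $|w_j^{bq}|>1$, and
the others have sum at most $u$. This gives the first alternative.
\end{proof}

\begin{lemma}\label{robust}
We have $\sum_b\mu_b\bigl(\cD_b([n],3u)^c\bigr)\le n^{o(1)}\Eb/N$.
\end{lemma}

\begin{proof}
Pairs with $H(b,c)>20\log n$ contribute at most $n^{-9}$ each, by \eqref{trim}.
For the other pairs, write $w_j=w_j^{bc}$, and call $j$ large if $|w_j|>1$ and
small otherwise. By (I3) and (I4), outside a $\mu_b$-probability $n^{-9}$ per
pair, three quantities are at most $C\log n$: the number of large coordinates,
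$|\sum_{\rm small}w_j|$, and $\sum_{\rm small}w_j^2$.

Take $x$ with these properties, and suppose $\sum_{j\notin F}w_j\le3u$ for some
such $c$ and some $|F|\le3u$. Erase the coordinates independently with probability
$\theta=1/\log\log n$. With probability at least
$\theta^{3u}(1-\theta)^{C\log n}=n^{-o(1)}$, all of $F$ is erased and no other
large coordinate is. Given this, Chebyshev's inequality shows that the erased
small coordinates outside $F$ have sum at least $-Cu$ with probability at least
$1/2$. Then the retained coordinates satisfy $\sum w_j\le Cu$.

By \eqref{margin}, the sum in the lemma is thus at most
$n^{o(1)}\E\Err(\s)+n^{-7}$, where $\s$ counts the retained coordinates. Outside a
negligible event, $s_a\ge(1-2\theta)n_a$ for all $a$. Lemma~\ref{thin} finishes
the proof.
\end{proof}

\begin{lemma}\label{weights}
There are numbers $W_{cb}\ge n^{-9}$, $b\ne c$, depending only on $\nn$ and $P$,
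with $\sum_c\sum_{b\ne c}W_{cb}\le n^{o(1)}\Eb/N$ and the following property. If
$T$ is admissible and $\nu=\bigotimes_{j\in T}\Ber(p_j)$ satisfies
$\sum_{j\in T}h(p_j,P_{cz_j})\le20$, then $\nu(\cD_b(T,2u))\le W_{cb}$.
\end{lemma}

\begin{proof}
Let $\cD_b^+$ be the Hamming neighborhood of radius $u$ of $\cD_b(T,2u)$ in
$\{0,1\}^T$. Put $W_{cb}=e^u\mu_c(\cD_b^+)+n^{-9}$. By symmetry this does not
depend on $T$.

The sets $\cD_b^+$ are disjoint. Otherwise a point of $\cD_b(T,2u)$ and a point of
$\cD_{b'}(T,2u)$ would agree outside a set $F$ with $|F|\le2u$, and
$\sum_{T\setminus F}w_j^{bb'}$ would be both positive and negative. Hence
$\sum_{b\ne c}\mu_c(\cD_b^+)\le\mu_c(\cD_c(T,2u)^c)$. Lemmas~\ref{columns}
and~\ref{robust} give the bound on the sum.

Obtain $\nu'$ from $\nu$ by replacing $p_j$ with $P_{cz_j}$ whenever
$|\log(f_{p_j}(y)/f_{P_{cz_j}}(y))|>1$ for some $y$. At these coordinates
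$|p_j-P_{cz_j}|\le Ch(p_j,P_{cz_j})$. By (I3), samples from $\nu$ and $\nu'$ can be
coupled to differ in at most $u$ places, outside a negligible event. By (I3) and
(I4), $\nu'\le e^u\mu_c$ on $\{0,1\}^T$ outside a set of negligible
$\nu'$-probability. The claim follows.
\end{proof}

\begin{lemma}\label{pair}
Let $B_i$ and $B_j$ be events determined by the rows $i\ne j$. Suppose each is
invariant under permutations of the other nodes within communities. Put
$\lambda_i=\P(B_i)+n^{-9}$, likewise $\lambda_j$, and $p=\P(A_{ij}=y)$. Then
\[
\P(B_i\cap B_j\cap\{A_{ij}=y\})\le
C\Bigl(p+\frac{\log^2n}{pN^2}\Bigr)\lambda_i\lambda_j .
\]
\end{lemma}

\begin{proof}
Let $\hat p$ be the fraction of nodes $j'\ne i$ in the community of $j$ with
$A_{ij'}=y$. By exchangeability, $\P(B_i,A_{ij}=y)=\E[\hat p;B_i]$. By (I1), this
is at most $C(p+\log n/N)\lambda_i$. The same holds for $j$, and the two rows are
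independent given $A_{ij}$.
\end{proof}

\section{A packing bound for the community profiles}\label{appC}

The goal of this appendix is to separate an arbitrary fitted row from all but one
of the true rows. The first two lemmas are versions of the binary testing bound
and the zero-rate bound of \cite{SGB}. We give proofs, because our Bernoulli
parameters vary with $n$ and may approach $0$ or $1$.

\begin{lemma}\label{overlap}
Let $\mu=\bigotimes\Ber(p_j)$ and $\nu=\bigotimes\Ber(q_j)$, with parameters in
$(0,1)$. Suppose $\sum h(p_j,q_j)\le C\log n$, $\max h(p_j,q_j)\le C\log n/N$ and
$0\le\lambda\le C\log n$. Then
\[
\sum_x\min(\mu,e^\lambda\nu)\ge
\exp\Bigl(-\sup_{0<t<1}\Bigl\{\sum_jd_t(p_j,q_j)-t\lambda\Bigr\}-o(\log n)\Bigr).
\]
\end{lemma}

\begin{proof}
Concavity in $t$ gives $d_t\le2h$. So the convex function
$\Lambda(t)=\log\sum_x\mu^{1-t}(e^\lambda\nu)^t$ equals
$t\lambda-\sum d_t+o(1)$, and it is $O(\log n)$ on $[0,1]$. Fix a small $t_0>0$,
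and let $t$ minimize $\Lambda$ on $[t_0,1-t_0]$.

Under the law proportional to $\mu^{1-t}\nu^t$, the variable
$Y=\log(e^\lambda\nu/\mu)$ has mean $\Lambda'(t)$. Its variance is at most
$C(t_0)\log n$, since
$a^{1-t}b^t\log^2(a/b)\le C(t_0)(\sqrt a-\sqrt b)^2$. The sum in the lemma equals
$e^{\Lambda(t)}\E e^{\min(-tY,(1-t)Y)}$.

There are three cases: $\Lambda'(t)=0$; or $t=t_0$ and
$0\le\Lambda'(t)\le C\log n$; or $t=1-t_0$ and $-C\log n\le\Lambda'(t)\le0$. In
each case, Chebyshev's inequality bounds the sum below by
$\exp(\Lambda(t)-Ct_0\log n-o(\log n))$. Since $t_0$ is arbitrary, the lemma
follows.
\end{proof}

For positive vectors $p,q$ of any common length, write
\[
\mathsf D_t(p,q)=\sum\bigl((1-t)p+tq-p^{1-t}q^t\bigr),
\]
with operations taken coordinatewise. For the vectors $(f_{p_j}(y))_{j,y}$ and
$(f_{q_j}(y))_{j,y}$, this is $\sum_jd_t(p_j,q_j)$.

\begin{lemma}\label{zero}
For each $\eta\in(0,1)$ there is an integer $J$ with the following property. If
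$\mathsf D_{1/2}(p^i,q)\le X$ for $i=1,\dots,J$, then
$\sup_t\mathsf D_t(p^i,p^{i'})\le(2+\eta)X$ for some $i\ne i'$.
\end{lemma}

\begin{proof}
The function $\mathsf D_t$ is nonnegative and concave in $t$, and
$\mathsf D_{1/2}^{1/2}$ is a metric. So $\mathsf D_t\le8X$ between any two of the
given vectors.

We need a continuity estimate. For fixed $t\in(0,1)$, a summand of
$\mathsf D_t(p,q)$ equals $(\sqrt p-\sqrt q)^2$ times a continuous positive
function of $\sqrt p/(\sqrt p+\sqrt q)\in[0,1]$. Hence, for each $\zeta>0$,
\begin{equation}\label{cont}
\mathsf D_t(p,q'')\le(1+\zeta)\mathsf D_t(p,q')+C(t,\zeta)\,\mathsf D_{1/2}(q',q'').
\end{equation}
To see this, treat separately the coordinates where $|\sqrt{q'}-\sqrt{q''}|$ is at
most a small multiple of $|\sqrt p-\sqrt{q''}|$, and the other coordinates.

Suppose the conclusion fails. By concavity there is a finite subset of $(0,1)$,
depending only on $\eta$, such that each pair $i<i'$ has
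$\mathsf D_t(p^i,p^{i'})>(2+\eta/2)X$ for some $t$ in this subset. Let $d$ be
large. If $J$ is large enough, Ramsey's theorem and the pigeonhole principle give
$2^d$ of the vectors for which the same $t$ works for all pairs $i<i'$, and for
which the numbers $\mathsf D_t(q,p^i)$ differ by at most $X/d$. Renumber them in
order.

For a dyadic interval $G$ of indices, put $m_G=(\avg_{i\in G}(p^i)^t)^{1/t}$ and
$\phi(G)=t\sum(\avg_{i\in G}p^i-m_G)\ge0$. Expanding the definitions, for every
$p$,
\begin{equation}\label{center}
\avg_{i\in G}\mathsf D_t(p,p^i)=\mathsf D_t(p,m_G)+\phi(G).
\end{equation}
In particular, $\phi(G)\le8X$, and $\mathsf D_t(p,m_G)\le8X$ for each given vector
$p$. If $G'$ and $G''$ are the left and right halves of $G$, then \eqref{center}
with $p=m_G$ gives
\[
\phi(G)-\tfrac12\bigl(\phi(G')+\phi(G'')\bigr)
=\tfrac12\bigl(\mathsf D_t(m_G,m_{G'})+\mathsf D_t(m_G,m_{G''})\bigr).
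\]
Average over each of the $d$ levels and telescope. For some $G$, the right side is
at most $8X/d$, and so $\mathsf D_{1/2}(m_{G'},m_{G''})\le C(t)X/d$. For large
$d$, \eqref{cont} then gives
\[
|\mathsf D_t(p,m_{G'})-\mathsf D_t(p,m_{G''})|\le\eta X/8
\]
for $p=q$ and for all $p=p^i$. Taking $p=q$ in \eqref{center}, we get
$|\phi(G')-\phi(G'')|\le\eta X/4$. Using \eqref{center} once more,
\[
\avg_{i\in G',\,i'\in G''}\mathsf D_t(p^i,p^{i'})\le
\avg_{i,i'\in G'}\mathsf D_t(p^i,p^{i'})+\eta X/2 .
\]
The last average is concave in $t$ and symmetric about $1/2$. Its value at $1/2$
is the sum over coordinates of the variance of $\sqrt{p^i}$, $i\in G'$. This is at
most $\avg_{i\in G'}\sum(\sqrt{p^i}-\sqrt q)^2\le2X$. We have reached a
contradiction.
\end{proof}

Define $E_b(q)=\sup_{0<t<1}D_t(b,q)/(1+t)$, so that $H(b,q)\le\frac32E_b(q)$. The
next lemma uses the bound $k\le n^{1/2-\epsilon}$ with its exact exponent.

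\begin{lemma}\label{packing}
Assume $\En\le2$. There is a constant $\gamma\in(0,\epsilon]$ such that every
$q\in(0,1)^k$ has a label $\beta(q)$ with
$\sum_{b\ne\beta(q)}e^{-E_b(q)}\le n^{-\gamma}$.
\end{lemma}

\begin{proof}
For $b\neq c$ we have $\sum_x\min(\mu_b,\mu_c)\le\Err(\nn)\le C/N$. By (I5),
$H(b,c)\ge\frac14\log n$. Let $\beta(q)$ minimize $H(b,q)$. By the triangle
inequality, every other label has $H(b,q)\ge\frac1{16}\log n$, and hence
$E_b(q)\ge\frac1{24}\log n$.

Put $\eta=\epsilon/10$. We claim that, for $\frac1{24}\log n\le E\le\log n$, the
set $\mathcal K=\{b:E_b(q)\le E\}$ has at most $e^{(1-\eta)E}$ elements. The lemma
follows by summing over unit intervals of values of $E_b(q)$, since labels with
$E_b(q)>\log n$ contribute at most $k/n$.

Suppose the claim fails. Put $s=1/2-\eta$, and split $x=(x',x'')$, where $x'$ has
$\lfloor sn_a\rfloor$ coordinates from each community. Let
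$\nu=\bigotimes_j\Ber(q_{z_j})$, and use primes for marginals. For
$b\in\mathcal K$, put $V_b=\min(\mu_b',e^{sE}\nu')$. As $D_t(b,q)\le(1+t)E$,
Lemma~\ref{overlap} gives
\[
\sum_{x'}V_b(x')\ge e^{-sE}n^{-o(1)}.
\]

Apply Lemma~\ref{zero} to the coordinates $x''$, with
$X=(1+o(1))(1-s)\frac32E$, and then Lemma~\ref{overlap} with $\lambda=0$. Among
any $J$ labels of $\mathcal K$, two satisfy
$\sum_{x''}\min(\mu''_b,\mu''_{b'})\ge2\xi$, where $\xi=e^{-(3/2+5\eta)E}$.

Now take an optimal test based on $x$. For each fixed $x'$, fewer than $J$ labels
of $\mathcal K$ have conditional error probability below $\xi$. Since
$V_b\le\mu_b'$ and $V_b\le e^{sE}\nu'$,
\begin{align*}
\Err(\nn)&\ge\xi\sum_{x'}\Bigl(\sum_{b\in\mathcal K}V_b(x')-Je^{sE}\nu'(x')\Bigr)\\
&\ge\xi\bigl(e^{E/2}n^{-o(1)}-Je^{(1/2-\eta)E}\bigr)\ge e^{-(1+6\eta)E}.
\end{align*}
But $e^{(1-\eta)E}<|\mathcal K|\le n^{1/2}$, so
$\Err(\nn)\ge n^{-(1+\epsilon)/2}$. This contradicts
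$\Err(\nn)\le C/N\le Cn^{-1/2-\epsilon}$.
\end{proof}

\begin{lemma}\label{heavy}
Assume $\En\le2$. For $q\in(0,1)^k$ and $b\ne\beta(q)$, put
$y_b(q)=\min(E_b(q),\log n)$ and $W_b(q)=n^{\gamma/4}e^{-y_b(q)}$. Then:
\begin{enumerate}
\item[(i)] $\sum_{b\ne\beta(q)}W_b(q)\le n^{-\gamma/2}$.
\item[(ii)] $\mu_b\bigl(w^{bq}_{[n],3u}\le y_b(q)+u\bigr)\le W_b(q)$.
\item[(iii)] Let $T$ be admissible. Let $(p_j)_{j\in T}$ have community averages
$\bar p_a$ with $f_{\bar p_a}\le(1+3n^{-2})f_{q_a}$. Suppose the $x_j$ are
independent, and $x_j\sim\Ber(p_j)$ for all $j\in T$ with at most one exception.
Then $\P\bigl(w^{bq}_{T,2u}(x)>y_b(q)\bigr)\le W_b(q)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{packing} and $k/n\le n^{-\gamma}$. Write
$E=E_b(q)$, $y=y_b(q)$ and $t_0=\gamma/30$. By concavity, some
$t\in[t_0,1-t_0]$ satisfies $D_t(b,q)\ge(1-2t_0)(1+t)E$.

Choose a constant $R\ge4$ with $5e^{-t_0R}\le t_0$. Since $H(b,q)\le\frac32E$ and
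$y\le E$, the bound \eqref{trim} for the event in (ii) is at most
$\exp(-y+5t_0y+Cu)\le W_b(q)$.

For (iii), let $T'$ be $T$ without the exceptional index. The event implies
$\sum_{j\in T'}w_j^{bq}>y$. For $x_j\sim\Ber(p_j)$, the moment
$\E e^{(1-t)w_j^{bq}}$ is affine in $p_j$. Its average over community $a$ in $T$
is therefore at most $(1+3n^{-2})(1-d_t(P_{ba},q_a))$. By the inequality of
arithmetic and geometric means, the product of these moments over $T'$ is at most
$C\exp(-(1-o(1))D_t(b,q))$. The omitted index costs only a constant factor.
Markov's inequality bounds the probability by
\[
C\exp\bigl(-(1-t)y-(1-o(1))D_t(b,q)\bigr)\le Ce^{-2y+5t_0y}\le W_b(q)^2 .\qedhere
\]
\end{proof}

\end{document}
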